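\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\proj}{proj.dim}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Exactness of specialization over a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A system of linear equations whose coefficients involve parameters $u=(u_1,\ldots,u_m)$ may acquire new solutions when $u$ is replaced by a point $\alpha\in K^m$, where $K$ is an infinite field containing the base field $k$. For this reason substitution can destroy the exactness of a sequence of modules. Any theory of specialization has to show that such points $\alpha$ are exceptional.

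Specializations of ideals of the polynomial ring $R=k(u)[X]$, $X=(X_1,\ldots,X_n)$, go back to W.~Krull [Kr], and those of submodules of free modules to A.~Seidenberg [Se]. D.V.~Nhi and N.V.~Trung treated finitely generated modules, first over $R$ [NT1] and then over its localization $R_P$ at any prime ideal [NT2]. The main result of the local theory is [NT2, Theorem 2.2]: \emph{a short exact sequence of finitely generated $R_P$-modules stays exact for almost all $\alpha$}. Their proof takes compatible finite free resolutions of the three modules and applies the exactness criterion of Buchsbaum and Eisenbud [BE]. The depths in that criterion are controlled by the Cohen-Macaulay property and by an earlier theorem on the heights of specialized ideals [T]. A theorem of Krull on ideal quotients is needed to make the definitions work.

Later, Chardin, Cid-Ruiz and Simis [CCS] studied graded complexes over general base rings. For the local theorem, the shortest route we know of is the standard one through Grothendieck's generic freeness lemma [G, Lemme 6.9.2]. One builds an exact model of the sequence over $k[u,X]$, inverts an element of $k[u]$ to make its last term free over the parameters, passes to the fibres, and identifies the localized fibres and their maps with the specializations. The freeness has to be proved as well. The short proofs [V], [Bl], [CS] do so by finding a set of monomials and showing that it both spans and is independent.

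In this paper we replace all these steps by a single subtraction. Given a solution $z$ of a specialized system $\Phi_\alpha z=0$, we take a lift $y$ whose error $\Phi y$ is as small as possible. The subtraction shows that the error is zero, and the theorem is then read off from the presentation matrices. The only theorem used is Hilbert's basis theorem. No resolution, height, depth, model of the sequence, basis of a quotient or tensor product enters the proof.

The ingredients have a history. It is classical that flatness amounts to the lifting of relations, so our lifting lemma is a form of generic flatness. Leading coefficients are used to locate the exceptional parameters in [BGS] and [V]. The closest precedent is the proof of [BGS, Proposition 3.13], where Bayer, Galligo and Stillman specialize initial ideals by choosing a lift of a polynomial with least leading term. What we add is the application of this device to the error of a lifted solution, and the direct passage from there to exactness.

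There are four sections. Section 1 proves the lifting lemma and recalls the definitions, which the same lemma justifies. Section 2 completes the proof of the theorem. The remaining sections are applications. Section 3 shows that dimension and depth are preserved, so that the theorem on heights now comes out as a consequence. Section 4 deduces the last theorem of [NT2], on reduced, normal and regular factor rings. No result of [Kr], [T], [NT1] or [NT2] is assumed.

Throughout, $B=k[u,X]$ and $R_\alpha=k(\alpha)[X]$, and all modules are finitely generated. For $f\in B$ we put $f_\alpha=f(\alpha,X)$, and we use this notation entrywise for vectors and matrices. A statement holds \emph{for almost all $\alpha$} if there is a nonzero $c\in k[u]$ such that it holds whenever $c(\alpha)\ne0$. Finitely many such statements hold simultaneously for almost all $\alpha$.

\section{Lifting of solutions and definition of specializations}

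Let $T$ be $R_\alpha$ or a localization of $R_\alpha$ at a prime ideal. We call $y\in B^p$ a \emph{lift} of $z\in T^p$ if $y_\alpha=\varepsilon z$ for some unit $\varepsilon$ of $T$. Every $z$ has a lift, since clearing denominators moves it into $k[\alpha][X]^p$, which is the image of $B^p$.

\begin{Lemma}\label{lift}
Let $\Phi$ be a $q\times p$ matrix over $B$. For almost all $\alpha$ and every $T$ as above, each $z\in T^p$ with $\Phi_\alpha z=0$ has a lift $y$ with $\Phi y=0$.
\end{Lemma}

\begin{proof}
Write the elements of $B^q$ as combinations of the monomials $X^\nu e_j$ with coefficients in $k[u]$, and order these monomials lexicographically by $(j,\nu)$. This is a well-ordering compatible with multiplication by the $X_i$. By Hilbert's basis theorem, finitely many of the leading monomials of the nonzero elements of $\Phi B^p$, say $\mu_1,\ldots,\mu_s$, have all the others as multiples. Choose $y_i\in B^p$ such that $\Phi y_i$ has leading term $c_i\mu_i$, where $0\ne c_i\in k[u]$. We prove the assertion whenever $(c_1\cdots c_s)(\alpha)\neq0$.

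Suppose that $\Phi y\ne0$ for all lifts $y$ of $z$. Take a lift for which $\Phi y$ has the least leading monomial, and write the leading term of $\Phi y$ as $aX^\nu\mu_i$ with $a\in k[u]$. Since $(\Phi y)_\alpha=\varepsilon\Phi_\alpha z=0$, we have $a(\alpha)=0$. Therefore
$$y'=c_iy-aX^\nu y_i$$
satisfies $y'_\alpha=c_i(\alpha)y_\alpha$ and is again a lift of $z$. But the leading terms cancel in $\Phi y'=c_i\Phi y-aX^\nu\Phi y_i$, contrary to the choice of $y$.
\end{proof}

\begin{Example}
Let $\Phi=(X_1,\ X_1+uX_2)$. We can take $X_1$ and $uX_2$ as the elements $\Phi y_i$, so only $\alpha=0$ is excluded. At that point the new solution $(1,-1)$ appears.
\end{Example}

Now fix a prime ideal $P$ of $R$, and let $f_1,\ldots,f_l$ generate the ideal $P\cap B$ of $B$. Krull's specialization of $P$ is the ideal $P_\alpha=((f_1)_\alpha,\ldots,(f_l)_\alpha)$ of $R_\alpha$. Let $\wp$ be any associated prime of $P_\alpha$ and put
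$$S=R_P,\qquad S_\alpha=(R_\alpha)_\wp.$$
None of the exceptional sets below depends on the choice of $\wp$.

\begin{Lemma}\label{unit}
If $g\in B\setminus P$, then $g_\alpha$ is a unit of $S_\alpha$ for almost all $\alpha$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lift} to $\Phi=(g,f_1,\ldots,f_l)$ and $T=R_\alpha$. If $g_\alpha z_0\in P_\alpha$, then $z_0$ is the first entry of a solution of $\Phi_\alpha z=0$. The first entry $y_0$ of a lift with $\Phi y=0$ satisfies $gy_0\in P$. Hence $y_0\in P\cap B$ and $z_0\in P_\alpha$. Thus $g_\alpha$ is a non-zerodivisor modulo $P_\alpha$, and so $g_\alpha\notin\wp$.
\end{proof}

For $a=f/g\in S$ with $f\in B$ and $g\in B\setminus P$ we can therefore put $a_\alpha=f_\alpha/g_\alpha\in S_\alpha$. Any finitely many elements of $S$ lie in one ring $B[1/g]$, on which $a\mapsto a_\alpha$ is a ring homomorphism. So a given identity between matrices over $S$ remains true for almost all $\alpha$.

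\begin{Definition}[Nhi and Trung]
Let $L=\Coker\phi$ and $M=\Coker\psi$, where $\phi,\psi$ are matrices over $S$. The \emph{specialization} of $L$ is the $S_\alpha$-module $L_\alpha=\Coker\phi_\alpha$. A homomorphism $v\colon L\to M$ is induced by a matrix $V$ such that $V\phi=\psi V'$ for some $V'$. Its \emph{specialization} $v_\alpha\colon L_\alpha\to M_\alpha$ is the map induced by $V_\alpha$.
\end{Definition}

Two choices of $V$ differ by a matrix of the form $\psi H$, so they give the same $v_\alpha$ for almost all $\alpha$. It follows that identity maps and composites are preserved. In particular, two presentations of $L$ give isomorphic specializations for almost all $\alpha$.

\section{Preservation of exact sequences}

We first restate the lifting lemma for matrices over $S$.

\begin{Lemma}\label{kernel}
For every matrix $\Phi$ over $S$ there is a matrix $\Theta$ such that $\Ker\Phi=\im\Theta$ over $S$ and, for almost all $\alpha$, $\Ker\Phi_\alpha=\im\Theta_\alpha$ over $S_\alpha$.
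\end{Lemma}

\begin{proof}
By Lemma \ref{unit} we may clear denominators and assume that $\Phi$ has entries in $B$. Let the columns of $\Theta$ generate the $B$-module $Y=\{y\in B^p\mid\Phi y=0\}$. Then $\Phi\Theta=0$ and $\Phi_\alpha\Theta_\alpha=0$. Conversely, every element of $\Ker\Phi$ is a unit multiple of some $y\in Y$. By Lemma \ref{lift}, every element of $\Ker\Phi_\alpha$ is a unit multiple of some $y_\alpha$ with $y\in Y$, and $y_\alpha\in\im\Theta_\alpha$.
\end{proof}

\begin{Theorem}\label{main}
If $L\xrightarrow{v}M\xrightarrow{w}N$ is an exact sequence of $S$-modules, then $L_\alpha\to M_\alpha\to N_\alpha$ is exact for almost all $\alpha$. In particular, an exact sequence $0\to L\to M\to N\to0$ gives, for almost all $\alpha$, an exact sequence
$$0\longrightarrow L_\alpha\longrightarrow M_\alpha\longrightarrow N_\alpha\longrightarrow0.$$
\end{Theorem}

\begin{proof}
Let $M=S^p/\im\psi$ and $N=S^q/\im\chi$, and let the matrices $V,W$ induce $v,w$. The preimage of $\im v$ in $S^p$ is the image of the block matrix $(V\mid\psi)$. The preimage of $\Ker w$ is $\{x\mid Wx\in\im\chi\}=\pi\Ker(W\mid\chi)$, where $\pi$ is the projection onto the first $p$ coordinates. So exactness means that
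$$\im(V\mid\psi)=\pi\Ker(W\mid\chi),$$
and likewise over $S_\alpha$.

Take $\Theta$ for $(W\mid\chi)$ as in Lemma \ref{kernel}. The matrices $(V\mid\psi)$ and $\pi\Theta$ have the same image, that is, each is a right multiple of the other. These two matrix identities specialize. Hence, for almost all $\alpha$,
$$\im(V_\alpha\mid\psi_\alpha)=\im\pi\Theta_\alpha=\pi\Ker(W_\alpha\mid\chi_\alpha).$$
This is the first assertion. For the second, apply it at $L$, $M$ and $N$.
\end{proof}

This proves [NT2, Theorem 2.2] for arbitrary $k$, $K$, $P$, $\wp$ and arbitrary presentations. We turn to its consequences. In the proofs below, $\alpha$ is always taken outside the finitely many exceptional sets that arise.

\begin{Corollary}\label{basic}
For given modules, maps and ideals, the following hold for almost all $\alpha$.

{\rm(i)} If a complex $L\to M\to N$ has homology $H$, then its specialization has homology $H_\alpha$.

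{\rm(ii)} If $\mathfrak a=(a_1,\ldots,a_s)\subseteq S$, then $\mathfrak a_\alpha$ is identified with the ideal $((a_1)_\alpha,\ldots,(a_s)_\alpha)$, and $(S/\mathfrak a)_\alpha=S_\alpha/\mathfrak a_\alpha$. Thus sums, products and inclusions of ideals are preserved.

{\rm(iii)} $\Ann L_\alpha=(\Ann L)_\alpha$.
\end{Corollary}

\begin{proof}
For (i), let $Z$ be the kernel of $M\to N$ and apply Theorem \ref{main} to $0\to Z\to M\to N$ and $L\to Z\to H\to0$. For (ii), apply it to $S^s\to\mathfrak a\to0$ and $0\to\mathfrak a\to S\to S/\mathfrak a\to0$.

For (iii), let $e_1,\ldots,e_p$ be the generators in the presentation of $L$. Then $\Ann L$ is the kernel of $S\to L^p$, $1\mapsto(e_1,\ldots,e_p)$. This map is induced by a matrix of zeros and ones, so it specializes to the corresponding map for $L_\alpha$, whose kernel is $\Ann L_\alpha$.
\end{proof}

\section{Preservation of homological invariants}

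From here on we use that $S$ and $S_\alpha$ are regular local rings. Let $\mathfrak m=PS$ and $t=\dim S$. We need the following standard formulas [BH, Sections 1.2, 1.3, 2.1 and 2.2]. If $L\ne0$ is a module over a regular local ring $A$, and $h,h'$ are the least and the greatest $i$ with $\Ext^i_A(L,A)\ne0$, then
\begin{equation}\label{ext}
\dim L=\dim A-h,\qquad\depth L=\dim A-h',\qquad\proj L=h'.
\end{equation}

\begin{Proposition}\label{functors}
Let $L,M$ be $S$-modules. For almost all $\alpha$ and all $i$,
$$\Ext^i_{S_\alpha}(L_\alpha,M_\alpha)\cong\Ext^i_S(L,M)_\alpha,\qquad
\Tor_i^{S_\alpha}(L_\alpha,M_\alpha)\cong\Tor_i^S(L,M)_\alpha.$$
\end{Proposition}

\begin{proof}
Let $F$ be a finite free resolution of $L$. By Theorem \ref{main}, $F_\alpha$ resolves $L_\alpha$. The complexes $F\otimes M$ and $\Hom(F,M)$ consist of direct sums of copies of $M$, with maps given by the matrices of $F$ and their transposes. Hence they specialize to $F_\alpha\otimes M_\alpha$ and $\Hom(F_\alpha,M_\alpha)$. Now use Corollary \ref{basic}(i).
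\end{proof}

\begin{Lemma}\label{dimension}
For almost all $\alpha$, $\dim S_\alpha=t$.
\end{Lemma}

\begin{proof}
Let $x_1,\ldots,x_t$ be a regular sequence generating $\mathfrak m$. Multiplication by $x_i$ on $S/(x_1,\ldots,x_{i-1})$ stays injective by Theorem \ref{main}. So the proper ideal $\mathfrak m_\alpha=P_\alpha S_\alpha$ is generated by a regular sequence of length $t$. Since $\wp$ is associated to $P_\alpha$, we have $\depth S_\alpha/\mathfrak m_\alpha=0$. Therefore $\dim S_\alpha=\depth S_\alpha=t$.
\end{proof}

\begin{Theorem}\label{invariants}
Let $L\ne0$ be an $S$-module and $\mathfrak a$ an ideal of $S$. For almost all $\alpha$, the module $L_\alpha$ is nonzero and has the same dimension, depth and projective dimension as $L$. Moreover, $\height\mathfrak a_\alpha=\height\mathfrak a$, where the unit ideal has height $\infty$.
\end{Theorem}

\begin{proof}
If $E\ne0$ is an $S$-module, then $\Ann E_\alpha=(\Ann E)_\alpha\subseteq\mathfrak m_\alpha\neq S_\alpha$, so $E_\alpha\ne0$. By Proposition \ref{functors}, the modules $\Ext^i_S(L,S)$ and $\Ext^i_{S_\alpha}(L_\alpha,S_\alpha)$ therefore vanish for the same $i$. The first assertion now follows from \eqref{ext} and Lemma \ref{dimension}. For a proper ideal $\mathfrak a$, apply it to $S/\mathfrak a$ and use $\height\mathfrak a=t-\dim S/\mathfrak a$.
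\end{proof}

\section{Serre's conditions for factor rings}

A ring $A$ satisfies $(S_r)$ if $\depth A_{\mathfrak p}\ge\min\{r,\dim A_{\mathfrak p}\}$ for all primes $\mathfrak p$. It satisfies $(R_r)$ if $A_{\mathfrak p}$ is regular whenever $\dim A_{\mathfrak p}\le r$. We recover [NT2, Theorem 4.5] by expressing both conditions through heights.

\begin{Theorem}\label{serre}
Let $\mathfrak a$ be a proper ideal of $S$. For almost all $\alpha$, the following properties pass from $S/\mathfrak a$ to $S_\alpha/\mathfrak a_\alpha$:

{\rm(i)} $(S_r)$;

{\rm(ii)} if $k$ has characteristic zero, also $(R_r)$ and being reduced, normal or regular.
\end{Theorem}

\begin{proof}
Put $\mathfrak a_i=\Ann\Ext^i_S(S/\mathfrak a,S)\supseteq\mathfrak a$ for $0\le i\le t$. By Corollary \ref{basic} and Proposition \ref{functors}, these ideals specialize to the corresponding ideals for $S_\alpha/\mathfrak a_\alpha$. For a prime $\mathfrak p\supseteq\mathfrak a$, let $h,h'$ be the least and the greatest $i$ with $\mathfrak a_i\subseteq\mathfrak p$. Applying \eqref{ext} over $S_{\mathfrak p}$ we get
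$$\dim(S/\mathfrak a)_{\mathfrak p}=\height\mathfrak p-h,\qquad
\depth(S/\mathfrak a)_{\mathfrak p}=\height\mathfrak p-h'.$$

(i) Condition $(S_r)$ fails at $\mathfrak p$ exactly when $h<h'$ and $\height\mathfrak p<h'+r$. So it holds if and only if $\height(\mathfrak a_i+\mathfrak a_j)\ge j+r$ for all $i<j$. The same criterion is valid over $S_\alpha$, and the heights are preserved by Theorem \ref{invariants}.

(ii) Choose generators of $\mathfrak a$ in $B$, and let $D$ be their Jacobian matrix with respect to $X$. In characteristic zero the Jacobian criterion [E, Theorem 16.19] says that the rank of $D$ modulo $\mathfrak p$ is at most $\height\mathfrak aS_{\mathfrak p}=h$, with equality if and only if $(S/\mathfrak a)_{\mathfrak p}$ is regular. Let $J_i$ be generated by $\mathfrak a$ and the $i\times i$ minors of $D$, and put $\mathfrak c_i=\mathfrak a_0\cdots\mathfrak a_{i-1}$, with $J_0=\mathfrak c_0=S$. We claim that $(R_r)$ is equivalent to the following condition:
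\begin{quote}
for each $i\le t$ there is an ideal $\mathfrak b_i$ of height greater than $i+r$ such that $J_i$ contains a power of $\mathfrak b_i\mathfrak c_i$.
\end{quote}

Assume this condition. If $(S/\mathfrak a)_{\mathfrak p}$ is not regular, then $\mathfrak p$ contains $J_h$ but not $\mathfrak c_h$. Hence $\mathfrak p\supseteq\mathfrak b_h$ and $\height\mathfrak p-h>r$.

Conversely, assume $(R_r)$. Let $\mathfrak b_i$ be the intersection of those minimal primes $\mathfrak p$ of $J_i$ which do not contain $\mathfrak c_i$, or $S$ if there are none. Then $\mathfrak b_i\mathfrak c_i\subseteq\sqrt{J_i}$. Modulo such a prime, $D$ has rank less than $i$, and $i\le h$. So $(S/\mathfrak a)_{\mathfrak p}$ is not regular and $\height\mathfrak p>h+r\ge i+r$. This proves the claim, and the same proof works over $S_\alpha$.

Substitution commutes with derivatives in $X$ and with minors, and it preserves products, inclusions and heights of ideals. Hence the ideals $(\mathfrak b_i)_\alpha$ satisfy the condition for $S_\alpha/\mathfrak a_\alpha$, so $(R_r)$ is preserved. Finally, reduced means $(R_0)$ and $(S_1)$, normal means $(R_1)$ and $(S_2)$, and for rings of dimension at most $t$ regular means $(R_t)$.
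\end{proof}

\begin{Remark}
If $L$ has finite length, then Theorem \ref{main}, applied to a composition series, gives $\ell(L_\alpha)=\ell(L)\,\ell(S_\alpha/\mathfrak m_\alpha)$. In characteristic zero the last factor is $1$, by Theorems \ref{invariants} and \ref{serre}. The equality $\ell(L_\alpha)=\ell(L)$ is stated in [NT2, Proposition 2.8] for all perfect fields, but that hypothesis is too weak. If $k=K=\overline{\mathbb F}_2$ and $P=(X^2-u)$, then $P_\alpha=(X-\sqrt\alpha)^2$ and the factor is $2$ for every $\alpha$. The exactness theorem is not affected.
\end{Remark}

\section*{References}

\noindent [BGS] D. Bayer, A. Galligo and M. Stillman, \emph{Gr\"obner bases and extension of scalars}, in: Computational Algebraic Geometry and Commutative Algebra (Cortona, 1991), Cambridge University Press, 1993; arXiv:alg-geom/9202021.\par
\noindent [Bl] I. Blechschmidt, \emph{An elementary and constructive proof of Grothendieck's generic freeness lemma}, arXiv:1807.01231.\par
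\noindent [BH] W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, 1993.\par
\noindent [BE] D.A. Buchsbaum and D. Eisenbud, \emph{What makes a complex exact?}, J. Algebra 25 (1973), 259--268.\par
\noindent [CCS] M. Chardin, Y. Cid-Ruiz and A. Simis, \emph{Generic freeness of local cohomology and graded specialization}, arXiv:2002.12053.\par
\noindent [CS] Y. Cid-Ruiz and I. Smirnov, \emph{Effective generic freeness and applications to local cohomology}, arXiv:2302.08196.\par
\noindent [E] D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer-Verlag, 1995.\par
\noindent [G] A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Seconde partie}, Publ. Math. IH\'ES 24 (1965).\par
\noindent [Kr] W. Krull, \emph{Parameterspezialisierung in Polynomringen}, Arch. Math. 1 (1948), 56--64.\par
\noindent [NT1] D.V. Nhi and N.V. Trung, \emph{Specialization of modules}, Comm. Algebra 27 (1999), 2959--2978; arXiv:math/0210175.\par
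\noindent [NT2] D.V. Nhi and N.V. Trung, \emph{Specialization of modules over a local ring}, J. Pure Appl. Algebra 152 (2000), 275--288; arXiv:math/0210177.\par
\noindent [Se] A. Seidenberg, \emph{The hyperplane sections of normal varieties}, Trans. Amer. Math. Soc. 69 (1950), 357--386.\par
\noindent [T] N.V. Trung, \emph{Spezialisierungen allgemeiner Hyperfl\"achenschnitte und Anwendungen}, in: Seminar D. Eisenbud/B. Singh/W. Vogel, Vol.~1, Teubner-Texte zur Mathematik 29 (1980), 4--43.\par
\noindent [V] W.V. Vasconcelos, \emph{Flatness testing and torsionfree morphisms}, J. Pure Appl. Algebra 122 (1997), 313--321.

\end{document}
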